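\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\ac}{\widehat{c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\zeros}{div}
\DeclareMathOperator{\tr}{tr}

\title{The arithmetic Bogomolov--Gieseker inequality by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Hermitian vector bundle $(E,h)$ of rank $r$ on an arithmetic variety of dimension $d\ge2$, polarized by an arithmetically ample $(H,k)$. Moriwaki proved that semistability of $E_\infty$ implies
\[
\Bigl\{\ac_2(E,h)-\frac{r-1}{2r}\,\ac_1(E,h)^2\Bigr\}\cdot\ac_1(H,k)^{d-2}\ge0,
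\]
and that equality forces projective flatness and the weak Einstein condition. We give a short proof of both assertions. Like the original, it is an induction starting from arithmetic surfaces. The inductive step averages over the divisors of $\sum t_is_i$, where the sections $s_i$ are fixed and the $t_i$ are roots of unity. Jensen's formula then bounds the archimedean term.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be an arithmetic variety, by which we mean an integral scheme, projective and flat over $\ZZ$, whose generic fiber is smooth. The subscript $\infty$ denotes base change to $\CC$. As usual, metrics are smooth and invariant under complex conjugation. A Hermitian line bundle $(H,k)$ on $X$ is \emph{arithmetically ample} when $H$ is ample, its Chern form is K\"ahler, and each horizontal subvariety $Y$ has positive height $\ac_1((H,k)|_Y)^{\dim Y}$. Our aim is a simple proof of the following result of Moriwaki \cite{Mo2}.

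\begin{main}
Suppose that $X$ has dimension $d\ge2$ and that $(H,k)$ is arithmetically ample. Let $(E,h)$ be a Hermitian vector bundle of rank $r$ on $X$ whose restriction to every connected component of $X_\infty$ is slope semistable for $H_\infty$. Then
\[
\Delta(X):=\Bigl\{\ac_2(E,h)-\frac{r-1}{2r}\,\ac_1(E,h)^2\Bigr\}\cdot\ac_1(H,k)^{d-2}\ \ge\ 0 .
\]
When $\Delta(X)=0$, the metric $h$ is weakly Einstein--Hermitian and $(E_\infty,h)$ is projectively flat.
\end{main}

The inequality for $d=2$ is an earlier theorem \cite{Mo1}. We take it as the starting point, as \cite{Mo2} does. For $d\ge3$, a section $s$ of $H^m$ gives
\[
m\,\Delta(X)=\Delta(\zeros s)-\int_{X_\infty}\log|s|\;\eta ,
\]
where $\eta$ is a smooth form independent of $s$ and $m$. An induction meets two obstacles. The bundle $E$ has to stay semistable on $\zeros s$, and $\eta$ has no sign.

Moriwaki overcomes the first by extending Bogomolov's effective restriction theorem to higher dimension and computing the degree of the locus of singular divisors. For the second he runs Donaldson's heat flow until $\eta$ is almost nonnegative.

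The work closest to ours is a recent preprint of S.~Zhang \cite[\S1]{Zh2}, which obtains an adelic analogue of the inequality without these tools. He starts from the arithmetic Demailly approximation theorem of Qu and Yin \cite{QY}. This provides integral sections with horizontal divisors such that $m^{-1}\log|s|\to0$ in $L^1$. He then perturbs them by small sections with roots of unity as coefficients, so as to reach any prescribed Zariski open set. The restriction theorem of Mehta and Ramanathan is then enough. The theorem of Qu and Yin rests in turn on Demailly approximation, compactness of quasi-plurisubharmonic functions, and the lattice point estimates of Charles \cite{Ch}.

We also use roots of unity in a fixed degree, as in \cite{Zh2}. Our observation is that no section with a small Green function has to be constructed. Choose generators $s_1,\dots,s_N$ of $H^0(X,H^m)$ with $1\le\max|s_i|\le\sum|s_i|\le m^{2d}$ everywhere, and put $s_t=\sum t_is_i$. The induction hypothesis applies to $\zeros s_t$ for most torsion points $t$ of large prime order in the torus $T=(S^1)^N$. Averaging over them gives
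\[
m\,\Delta(X)\ \ge\ -\int_{X_\infty}\Bigl(\int_T\log|s_t|\,dt\Bigr)\eta .
\]
By Jensen's formula the inner integral lies between $0$ and $2d\log m$. Dividing by $m$ and letting $m\to\infty$ proves the inequality. Thus the approximation theorem is not needed either. The equality case follows by varying $h$ and rescaling $k$.

Several smaller steps are borrowed. The use of monomials as small generators, the treatment of smooth fibers, and the minimization over $h$ come from \cite[\S\S5--6]{Mo2}. Rounding real sections to integral ones is used in \cite{QY,Wi}. Averaging $\log|s|$ over a linear system is familiar from Shiffman and Zelditch \cite{SZ}, and Wilms \cite{Wi} studies such averages over small integral sections. Arithmetic Bertini theorems after extension of scalars appear in Autissier \cite{Au}.

In \S1 we state the results that we quote. The generators are chosen in \S2, the mean over $T$ is estimated in \S3, and the torsion points are counted in \S4. The Main Theorem is proved in \S5.

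\section{Notation and quoted results}

For the induction it is convenient to allow reducible schemes. From now on $X$ is projective and flat over $\ZZ$, and its generic fiber is smooth of pure dimension $n=d-1\ge1$. We put $\omega=c_1(H_\infty,k)$. For a section $s$ of $H^m_\infty$ we write $|s|$ for its pointwise norm and $\|s\|$ for its supremum norm. We call the data $X$, $(H,k)$, $(E,h)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $H$ is ample and $\omega$ is K\"ahler;
\item[(b)] some positive power of $H$ is generated by global sections $s$ with $\|s\|<1$;
\item[(c)] $E_\infty$ is $H_\infty$-semistable on each connected component of $X_\infty$.
\end{enumerate}
Conditions (a) and (b) survive pull-back by a finite morphism that is an immersion on complex points. None of the conditions involves $h$. The data of the Main Theorem are admissible, by the following theorem.

\begin{theorem}[{Zhang \cite[Corollary 4.8]{Zh1}}]\label{zhang}
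If $(H,k)$ is arithmetically ample on an arithmetic variety $X$, then for large $m$ the $\ZZ$-module $H^0(X,H^m)$ has a basis of sections $s$ with $\|s\|<1$.
\end{theorem}

We use arithmetic Chern numbers as in \cite{GS1}. For schemes that are not regular, see \cite[\S2]{GS2} and \cite[\S2.3]{BGS}. The number $\Delta(X)$ is additive over irreducible components and satisfies the projection formula. For $d\ge3$ put
\[
\eta=\Bigl\{c_2(E_\infty,h)-\frac{r-1}{2r}\,c_1(E_\infty,h)^2\Bigr\}\wedge\omega^{d-3}.
\]
For an irreducible component $W$ of the fiber over a prime $p$, put
\[
\Delta(W)=\log p\cdot\deg_{\mathbb{F}_p}\Bigl(\Bigl\{c_2(E)-\frac{r-1}{2r}\,c_1(E)^2\Bigr\}\,c_1(H)^{d-3}\cap[W]\Bigr).
\]
Suppose that $s\in H^0(X,H^m)$ cuts out a smooth divisor on $X_\infty$. Write $\zeros s=Y+\sum a_jW_j$, with $Y$ horizontal, the $W_j$ vertical, and $a_j>0$. The standard restriction formula reads
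\begin{equation}\label{restriction}
m\,\Delta(X)+\int_{X_\infty}\log|s|\;\eta=\Delta(Y)+\sum_j a_j\,\Delta(W_j).
\end{equation}

The proof of the inequality uses three more theorems.

\begin{theorem}[{Moriwaki \cite[Main Theorem]{Mo1}}]\label{surface}
If $d=2$ and \textup{(c)} holds, then $\Delta(X)\ge0$.
\end{theorem}

This is stated in \cite{Mo1} for an integral surface over the ring of integers of a number field. We apply it to the normalization of each irreducible component of $X$.

\begin{theorem}\label{geometric}
Let $M$ be a smooth connected complex projective variety of dimension $n\ge2$, let $L$ be ample on $M$, and let $F$ be an $L$-semistable vector bundle of rank $r$.
\begin{enumerate}
\item \textup{(Mehta--Ramanathan \cite{MR}; see \cite[Theorem 7.2.1]{HL}.)} For all sufficiently large and divisible $m$, a general $D\in|L^m|$ is smooth and $F|_D$ is semistable.
\item \textup{(Bogomolov; see \cite[Theorem 7.3.1]{HL}.)} We have
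\[
\Bigl\{c_2(F)-\frac{r-1}{2r}\,c_1(F)^2\Bigr\}\cdot L^{n-2}\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[{Tian \cite{Ti}, Bouche \cite{Bo}}]\label{bergman}
Assume \textup{(a)}. Let $(u_j)$ be an orthonormal basis of $H^0(X_\infty,H^m_\infty)$ for the $L^2$-product defined by $k^m$ and $\omega^n$. Then $m^{-n}\sum_j|u_j|^2\to1/n!$ uniformly on $X_\infty$ as $m\to\infty$.
\end{theorem}

The rest of this section concerns only the equality case. Let $\Theta$ be $\sqrt{-1}/2\pi$ times the curvature of $h$, and define a self-adjoint endomorphism $K$ of $E_\infty$ by $\Theta\wedge\omega^{n-1}=K\omega^n$. The metric $h$ is \emph{weakly Einstein--Hermitian} if $K$ is a function times the identity. It is \emph{projectively flat} if $\Theta$ is a $2$-form times the identity.

When the metrics vary we write $\Delta(h,k)$ for $\Delta(X)$. Let $A$ be a trace-free self-adjoint endomorphism of $E_\infty$ that commutes with conjugation, and put $h_\tau=h(e^{\tau A}\,\cdot\,,\,\cdot\,)$. The Bott--Chern formula for a change of metric \cite{GS1,Do} gives
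\begin{align}
\frac{d}{d\tau}\Big|_{\tau=0}\Delta(h_\tau,k)&=\frac12\int_{X_\infty}\tr(AK)\,\omega^n,\label{varyh}\\
\Delta(h,e^{2c}k)&=\Delta(h,k)-(d-2)\,c\int_{X_\infty}\eta\qquad(c\in\RR,\ d\ge3).\label{varyk}
\end{align}

\begin{theorem}[{L\"ubke; see \cite[Chapter IV, Theorem 4.7]{Ko}}]\label{lubke}
Suppose that $d\ge3$ and that $h$ is weakly Einstein--Hermitian. Then $\int_{X_\infty}\eta\ge0$, with equality only if $(E_\infty,h)$ is projectively flat.
\end{theorem}

\section{Generators of moderate size}

Throughout \S\S2--4 we fix admissible data with $d\ge3$.

\begin{lemma}\label{generators}
For every large $m$, the $\ZZ$-module $V=H^0(X,H^m)$ has generators $s_1,\dots,s_N$ such that
\begin{enumerate}
\item $1\le\max_i|s_i|\le\sum_i|s_i|\le m^{2d}$ at every point of $X_\infty$;
\item each connected component of $X_\infty$ has a point where $|s_N|>\sum_{i<N}|s_i|$.
\end{enumerate}
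\end{lemma}

\begin{proof}
By (b), some $H^a$ is generated by sections $y_0,\dots,y_l$ with $\|y_i\|\le\lambda<1$. They define a morphism $X\to\mathbb{P}^l_\ZZ$, so Serre's finiteness theorem shows that $\bigoplus_{m\ge0}H^0(X,H^m)$ is a finite module over $\ZZ[y_0,\dots,y_l]$. Multiplying finitely many homogeneous module generators by monomials, we get $O(m^l)$ generators $e_i$ of $V$, each of norm $O(\lambda^{m/a})$. For large $m$ we therefore have $\sum\|e_i\|\le1$.

Any $u\in V\otimes\RR$ can be written as $\sum c_ie_i$ with real $c_i$. Choose such an expression and put $[u]=\sum\lfloor c_i\rfloor e_i$. Then
\[
[u]\in V,\qquad\|u-[u]\|\le1 .
\]

The space $V\otimes\RR$ consists of the conjugation-invariant sections of $H^m_\infty$, and the $L^2$-product is real on it. So it contains an orthonormal basis $(u_j)$ of $H^0(X_\infty,H^m_\infty)$. This basis has $O(m^n)$ elements. By Theorem~\ref{bergman}, $\|u_j\|=O(m^{n/2})$, and $\max_j|u_j|$ is bounded below on $X_\infty$ by a positive constant independent of $m$. Let $s_1,\dots,s_{N-1}$ be the $e_i$ together with the $[mu_j]$. For large $m$ we get
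\[
\max_{i<N}|s_i|\ge1\ \text{ on }X_\infty,\qquad B:=\sup_{X_\infty}\sum_{i<N}|s_i|=O(m^{1+3n/2}).
\]

Finally, a general $v\in V\otimes\RR$ is nonzero on every component of $X_\infty$. Multiply it by a positive locally constant function so that its supremum norm on each component is $B+2$. This function is conjugation-invariant, so $v$ stays in $V\otimes\RR$. Then $s_N=[v]$ satisfies (2), and $\sum_{i\le N}|s_i|\le2B+3\le m^{2d}$ for large $m$.
\end{proof}

\section{Mean value on the torus}

Fix $m$ and $s_1,\dots,s_N$ as in Lemma~\ref{generators}. For $t\in\CC^N$ put $s_t=\sum t_is_i$. Let $T=(S^1)^N\subset\CC^N$, with Haar probability measure $dt$. By Lemma~\ref{generators}(2), no $s_t$ with $t\in T$ vanishes identically on a component of $X_\infty$. Hence we may define
\[
\Phi(t)=\int_{X_\infty}\log|s_t|\;\eta\qquad(t\in T).
\]

\begin{lemma}\label{mean}
The function $\Phi$ is continuous, and
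\[
\Bigl|\int_T\Phi(t)\,dt\Bigr|\le2d\log m\int_{X_\infty}|\eta| .
\]
\end{lemma}

\begin{proof}
Let $t^0\in T$ and $x\in X_\infty$. Choose coordinates $z$ centered at $x$ such that $s_{t^0}$ is not identically zero on the $z_1$-axis. By Weierstrass preparation in the variables $(z,t)$, near $(x,t^0)$ the section $s_t$ is a nonvanishing section times a monic polynomial in $z_1$ of fixed degree with bounded roots. Integrating first in $z_1$, we see that $\log|s_t|$ is bounded in $L^2$ near $x$, uniformly for $t$ near $t^0$. By compactness the same holds on all of $X_\infty$. As $t\to t^0$ we have $\log|s_t|\to\log|s_{t^0}|$ almost everywhere, and hence in $L^1$ by the $L^2$ bound. So $\Phi$ is continuous.

Jensen's formula says that the mean of $\log|a+wb|$ over $|w|=1$ is $\log\max(|a|,|b|)$. Given $x\in X_\infty$, choose $i$ with $|s_i(x)|\ge1$ and integrate first in $t_i$. This gives the lower bound in
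\[
0\le\int_T\log|s_t(x)|\,dt\le2d\log m .
\]
The upper bound holds because $|s_t|\le m^{2d}$. Now integrate against $\eta$ and apply Fubini's theorem.
\end{proof}

\section{Good torsion points}

We keep the notation of \S3. We take $m$ large and divisible enough that $H^m$ is globally generated and Theorem~\ref{geometric}(1) applies on each component of $X_\infty$. Let $S$ be the finite set of primes over which $X$ is not smooth.

For a prime $q\notin S$, let $\mu_q\subset\CC$ be the group of $q$-th roots of unity. Put $R=\ZZ[\mu_q]$ and $G=\operatorname{Gal}(\QQ(\mu_q)/\QQ)$. We call $t\in\mu_q^N$ \emph{good} if
\begin{enumerate}
\item[(i)] $s_t$ cuts out a smooth divisor on $X_\infty$, and $E_\infty$ is semistable on each connected component of this divisor;
\item[(ii)] for every $p\in S$ and every ring homomorphism $\rho:R\to\Fpbar$, the section $\sum\rho(t_i)s_i$ vanishes identically on no irreducible component of $X\otimes\Fpbar$.
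\end{enumerate}

\begin{lemma}\label{count}
The set of good points is stable under $G$. Its complement in $\mu_q^N$ has $O(q^{N-1})$ elements as $q\to\infty$ with $m$ fixed.
\end{lemma}

\begin{proof}
Since $X$, $H$, $E$ and the $s_i$ are defined over $\ZZ$, condition (i) is preserved by automorphisms of $\CC$. Condition (ii) is $G$-invariant because it ranges over all $\rho$.

The $s_i$ span $H^0(X_\infty,H_\infty^m)$. By Theorem~\ref{geometric}(1), there is thus a nonzero polynomial $P$ on $\CC^N$ such that (i) holds wherever $P(t)\ne0$. It has at most $(\deg P)\,q^{N-1}$ zeros in $\mu_q^N$.

Now fix $p\in S$, a homomorphism $\rho$, and a reduced irreducible component $Z$ of $X\otimes\Fpbar$. The $s_i$ generate the ample bundle $H^m|_Z$, and $\dim Z>0$. So their restrictions to $Z$ span a space of dimension at least $2$. The equation $\sum\rho(t_i)s_i|_Z=0$ therefore determines two of the $\rho(t_i)$ from the others. Since $\rho$ is injective on $\mu_q$, it has at most $q^{N-2}$ solutions $t$. There are finitely many pairs $(p,Z)$ and $q-1$ choices of $\rho$ for each, so (ii) fails at $O(q^{N-1})$ points.
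\end{proof}

\section{Proof of Main Theorem}

We show by induction on $d$ that $\Delta(X)\ge0$ for all admissible data. The case $d=2$ is Theorem~\ref{surface}. Let $d\ge3$, and take $m$, the $s_i$, and $q$ as in \S4.

\begin{lemma}\label{orbit}
Under the induction hypothesis, every good $t\in\mu_q^N$ satisfies
\[
\sum_{\sigma\in G}\bigl(m\,\Delta(X)+\Phi(\sigma t)\bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
Put $X'=X\otimes_\ZZ R$, so that $\Delta(X')=(q-1)\Delta(X)$. The manifold $X'_\infty$ is a disjoint union of copies of $X_\infty$ indexed by $G$. On the copy indexed by $\sigma$, the section $s=\sum s_i\otimes t_i$ of $H^m$ becomes $s_{\sigma t}$. Write $\zeros s=Y+\sum a_jW_j$ as in \S1. Formula \eqref{restriction} on $X'$ shows that the sum in the lemma equals
\[
\Delta(Y)+\sum_j a_j\,\Delta(W_j).
\]

Every $\sigma t$ satisfies (i), and $Y\to X$ is finite. Hence the data pulled back to $Y$ are admissible of dimension $d-1$, and $\Delta(Y)\ge0$.

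By (ii), each $W_j$ lies over the open set $U\subset\Spec R$ obtained by inverting the primes of $S$. The morphism $X'_U\to U$ is smooth and projective. In its Stein factorization $X'_U\to U'\to U$, the second map is therefore finite \'etale, and the first is smooth with geometrically connected fibers. Each $W_j$ is a fiber of $X'_U\to U'$, and Chern numbers of fibers are locally constant on $U'$. Every component of $U'$ has a complex point, over which the fiber is a component of $X_\infty$. So $\Delta(W_j)\ge0$ by Theorem~\ref{geometric}(2).
\end{proof}

Sum Lemma~\ref{orbit} over all good $t$. Since they form a $G$-stable set, we obtain
\[
\frac1{q^N}\sum_{t\ \mathrm{good}}\bigl(m\,\Delta(X)+\Phi(t)\bigr)\ge0 .
\]
Keep $m$ fixed and let $q\to\infty$. The function $\Phi$ is continuous on $T$, so by Lemma~\ref{count} the left side differs by $O(1/q)$ from the Riemann sum over all of $\mu_q^N$. It therefore tends to $m\,\Delta(X)+\int_T\Phi\,dt$. Lemma~\ref{mean} now gives
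\[
\Delta(X)\ \ge\ -\frac{2d\log m}{m}\int_{X_\infty}|\eta| .
\]
The form $\eta$ does not depend on $m$, and $m$ can be taken arbitrarily large. Hence $\Delta(X)\ge0$, which completes the induction. By Theorem~\ref{zhang}, this proves the inequality of the Main Theorem.

\medskip
Now suppose that $\Delta(h,k)=0$. The inequality holds for every metric on $E$, so $h$ minimizes $\Delta(\,\cdot\,,k)$. Apply \eqref{varyh} to $A=K-r^{-1}(\tr K)\,\mathrm{id}$, which commutes with conjugation because $h$ and $k$ are invariant. We get
\[
0=\int_{X_\infty}\tr(AK)\,\omega^n=\int_{X_\infty}\tr(A^2)\,\omega^n .
\]
Thus $A=0$, that is, $h$ is weakly Einstein--Hermitian.

If $d=2$, then $\Theta=K\omega$, so $(E_\infty,h)$ is projectively flat. If $d\ge3$, note that the data remain admissible when $k$ is replaced by $e^{2c}k$ for small $c>0$, because the inequalities in (b) are strict. By \eqref{varyk},
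\[
0\le\Delta(h,e^{2c}k)=-(d-2)\,c\int_{X_\infty}\eta .
\]
So $\int_{X_\infty}\eta\le0$, and Theorem~\ref{lubke} shows that $(E_\infty,h)$ is projectively flat. \qed

\end{document}
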